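\documentclass[reqno]{amsart}
\usepackage{amssymb,eucal,enumerate}

\newcommand{\lgrp}{$\ell$-group}
\newcommand{\eqdef}{\overset{\mathrm{def}}{=}}
\newcommand{\sd}{\mathbin{\smallsetminus}}
\newcommand{\bck}[1]{[\![{#1}]\!]}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\setm}[2]{\set{{#1}\mid{#2}}}
\newcommand{\seq}[1]{\langle{#1}\rangle}
\newcommand{\es}{\varnothing}
\newcommand{\gl}{\lambda}
\newcommand{\go}{\omega}
\newcommand{\gf}{\varphi}
\newcommand{\gL}{\Lambda}
\newcommand{\gO}{\Omega}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\DeclareMathOperator{\Idc}{Id_c}
\DeclareMathOperator{\Csc}{Cs_c}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{claim}{Claim}
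\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[A non-Cevian lattice]{A non-Cevian lattice from the odd powers of two}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{06D05; 06F15; 06F20; 03E05}
\keywords{Cevian; completely normal; distributive lattice; countably based
differences; lattice-ordered group; free set}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of Wehrung's theorem that some completely
normal bounded distributive lattice, with countably based differences and
with~$\aleph_2$ elements, has no Cevian operation.
Such a lattice is not a homomorphic image of the lattice of principal convex
$\ell$-subgroups of any \lgrp.
Our example consists of piecewise coordinate functions, taken up to bounded
ratio, whose pieces are described by inequalities $x_i>2^nx_j$ with~$n$ odd.
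It fails to be Cevian because the sum of two odd integers is even.
\end{abstract}

\maketitle

\section{Introduction}\label{S:Intro}

The principal $\ell$-ideals of an Abelian lattice-ordered group (\emph{\lgrp})~$G$
form a distributive lattice~$\Idc G$, and the spectrum problem asks which lattices
arise in this way.
Two necessary conditions are \emph{complete normality} and \emph{countably based
differences}; for the latter see Cignoli, Gluschankof, and Lucas~\cite{CGL} and
Iberkleid, Mart\'{\i}nez, and McGovern~\cite{IMM}.
The first condition suffices for countable lattices (Wehrung~\cite{MV1}), though
not in general (Delzell and Madden~\cite{DelMad}).
The two together suffice up to cardinality~$\aleph_1$
(Plo\v{s}\v{c}ica and Wehrung~\cite{MV3}).

Wehrung~\cite{Ceva} isolated a third necessary condition, the existence of a
\emph{Cevian operation}, which applies to non-Abelian \lgrp{s} as well.
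His main result \cite[Theorem~7.2 and Corollary~7.3]{Ceva} says that
\emph{there is a completely normal bounded distributive lattice, with countably
based differences and of cardinality~$\aleph_2$, which is not Cevian}.
The proof starts from a non-commutative cube of finitely presented \lgrp{s},
which is analyzed through Baker--Beynon duality and a lattice version of Ceva's
Theorem.
The cube is then converted into a single lattice by means of the condensates,
lifters, and Armature Lemma of Gillibert and Wehrung~\cite{Larder}.
The sequel~\cite{NonElt} develops that method further.
An earlier non-Cevian completely normal lattice, obtained in
\cite[\S~6]{MVRS}, does not address the condition on differences.

In the present note we prove the same result (cf. Theorem~\ref{T:Main}), together
with its consequence for \lgrp{s} (cf. Corollary~\ref{C:Main}), from a different
example that needs none of those tools.

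The example is a lattice of functions in variables~$x_i$, for $i<\go_2$, in which
functions with bounded ratio are identified (cf. Section~\ref{S:D}).
Complete normality and countably based differences only require that two functions
can be compared \emph{up to a constant factor}.
We may therefore be sparing with comparisons, and we allow $x_i>\gl x_j$ only
when~$\gl$ is an odd power of~$2$.
A Cevian operation requires more.
On three suitably chosen variables it produces thresholds~$\gl$ for~$x_i/x_j$
and~$\mu$ for~$x_j/x_k$, and forces~$\gl\mu$ to be a threshold for~$x_i/x_k$
(cf. Sections~\ref{S:Odd} and~\ref{S:Main}).
But~$\gl\mu$ is an even power of~$2$.

Several ideas are borrowed.
That a Cevian operation forces thresholds to multiply is the insight behind
\cite[Proposition~3.1]{Ceva}; we need much less than that proposition, and
connectedness of the real half-line provides it.
The derivation of~\eqref{Eq:U3} below is the argument of
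\cite[Lemma~5.2]{Ceva}, and the proof of Corollary~\ref{C:Main} follows
\cite[\S~5]{Ceva}.
The three variables are selected by Kuratowski's Free Set Theorem~\cite{Kura}, a
technique for non-representability results that goes back to
Wehrung~\cite{NonMeas} and also underlies~\cite{MVRS} and~\cite{Larder}.
All these arguments are given here in full.
Our contribution is the lattice of Section~\ref{S:D}, with parity as the
obstruction.

The cardinality~$\aleph_2$ cannot be lowered, since Plo\v{s}\v{c}ica
\cite[Theorem~3.2]{Plo} proved that completely normal lattices with at
most~$\aleph_1$ elements are Cevian (see also~\cite{MV2}).
He also showed that the three conditions above do not characterize the
lattices~$\Idc G$.%
\footnote{We quote~\cite{Plo} from its abstract and from the account
in~\cite{MV2}, and have not compared its constructions with ours.}

\section{Notation, terminology, and basic concepts}\label{S:Basic}

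\subsection{Lattices}
Let~$D$ be a distributive lattice with zero.
For $a,b\in D$ we put $a\ominus b\eqdef\setm{u\in D}{a\leq b\vee u}$.
The lattice~$D$
\begin{itemize}
\item[---] is \emph{completely normal} if for all $a,b\in D$ there are
$u\in a\ominus b$ and $v\in b\ominus a$ with $u\wedge v=0$;
\item[---] has \emph{countably based differences} if each $a\ominus b$ has an (at
most) countable subset which is \emph{coinitial}, meaning that every element of
$a\ominus b$ lies above one of its members;
\item[---] is \emph{Cevian} if it has a \emph{Cevian operation}, that is, a binary
operation~$\sd$ such that, for all $a,b,c\in D$,
\begin{align}
a&\leq b\vee(a\sd b)\,,\tag{Cev1}\\
(a\sd b)\wedge(b\sd a)&=0\,,\tag{Cev2}\\
a\sd c&\leq(a\sd b)\vee(b\sd c)\,.\tag{Cev3}
\end{align}
\end{itemize}

\subsection{Lattice-ordered groups}\label{Su:lgrp}
This subsection is needed only for Corollary~\ref{C:Main}.
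An \lgrp~$G$ is written additively, whether Abelian or not.
Its positive cone is~$G^+$, and $x^+\eqdef x\vee0$; the identity
$x^+\wedge(-x)^+=0$ always holds.
We write~$\Csc G$ (resp., $\Idc G$) for the set of finitely generated convex
$\ell$-subgroups (resp., $\ell$-ideals) of~$G$, ordered by inclusion.
Each member of either set is generated by a single element of~$G^+$.
If $u\wedge v=0$, then the convex $\ell$-subgroups generated by~$u$ and by~$v$
intersect in~$\set{0}$ (cf. \cite[Proposition~2.2.11]{BKW}).
We call~$G$ \emph{representable} if it is a subdirect product of totally ordered
groups.

\subsection{Free triples}
We use the following case of Kuratowski's theorem~\cite{Kura}.

\begin{lemma}\label{L:Kura}
Let a finite set $F(i,j)\subseteq\go_2$ be given for all $i<j<\go_2$.
Then there are $i<j<k<\go_2$ such that $i\notin F(j,k)$, $j\notin F(i,k)$, and
$k\notin F(i,j)$.
\end{lemma}

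\begin{proof}
The union of the $F(i,j)$ with $i<j<\go_1$ has at most~$\aleph_1$ elements, so it
omits some~$k$ with $\go_1\leq k<\go_2$.
The union of the $F(i,k)$ with $i<\go$ is countable, so it omits some~$j$ with
$\go\leq j<\go_1$.
Finally, $F(j,k)$ omits some $i<\go$.
\end{proof}

\section{Odd subsets of the half-line}\label{S:Odd}

This section contains the parity obstruction.
We denote by~$\RR^+$ (resp., $\RR^{++}$) the set of nonnegative (resp., positive)
real numbers, and we fix
\[
\gL\eqdef\setm{2^n}{n\in\ZZ\text{ is odd}}\,.
\]
This set is countable, unbounded, and closed under $\gl\mapsto\gl^{-1}$.

Call a subset of~$\RR^{++}$ \emph{odd} if its boundary, in the space~$\RR^{++}$,
is contained in~$\gL$.
The odd sets form a Boolean algebra of subsets of~$\RR^{++}$.

\begin{lemma}\label{L:Odd}
Let~$X$ and~$Y$ be nonempty proper odd subsets of~$\RR^{++}$.
Then there is no odd set~$Z$ such that, for all $s,t\in\RR^{++}$,
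\[
(s\in X\text{ and }t\in Y)\ \Longrightarrow\ st\in Z\ \Longrightarrow\
(s\in X\text{ or }t\in Y)\,.
\]
\end{lemma}

\begin{proof}
Since~$\RR^{++}$ is connected, $X$ has a boundary point~$\gl$ and~$Y$ has a
boundary point~$\mu$.
Both belong to~$\gL$.
Let~$Z$ satisfy the two implications.
Approaching~$\gl$ and~$\mu$ from inside~$X$ and~$Y$, we see that~$\gl\mu$ is a
limit of elements of~$Z$.
Approaching them from outside~$X$ and~$Y$, we see that~$\gl\mu$ is a limit of
elements of $\RR^{++}\setminus Z$.
So~$\gl\mu$, an even power of~$2$, is a boundary point of~$Z$, and~$Z$ is not odd.
\end{proof}

\section{The lattice~$D$}\label{S:D}

In this section we define our example and verify everything about it except that
it is not Cevian.

Put $\gO\eqdef(\RR^+)^{\go_2}$.
By a \emph{function} we mean a map $\gO\to\RR^+\cup\set{\infty}$.
The functions form a bounded distributive lattice under the pointwise order, with
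the constants~$0$ and~$\infty$ as bounds.
We multiply functions only by scalars $c\in\RR^{++}$, with $c\cdot\infty=\infty$,
and we write $\bck{f>g}\eqdef\setm{x\in\gO}{f(x)>g(x)}$.

Let $f\asymp g$ hold if $f\leq cg$ and $g\leq cf$ for some $c\in\RR^{++}$.
Multiplication by~$c$ preserves joins and meets, so~$\asymp$ is a lattice
congruence.
Denote the quotient lattice by~$L$ and the class of~$f$ by~$[f]$.
Then~$L$ is bounded and distributive, and
\[
[f]\leq[g]\quad\Longleftrightarrow\quad f\leq cg\text{ for some }c\in\RR^{++}\,.
\]

\begin{definition}\label{D:D}
The \emph{basic functions} are the constants~$0$ and~$\infty$ and the coordinate
functions $p_i\colon x\mapsto x_i$, for $i<\go_2$.
We denote
\begin{itemize}
\item[---] by~$\cB$ the Boolean algebra of subsets of~$\gO$ generated by the sets
$\bck{p>\gl q}$, where~$p$ and~$q$ are basic and $\gl\in\gL$;
\item[---] by~$M$ the set of all functions~$f$ for which~$\gO$ can be partitioned
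into finitely many members of~$\cB$, on each of which~$f$ agrees with a basic
function;
\item[---] by~$D$ the subset $\setm{[f]}{f\in M}$ of~$L$.
\end{itemize}
\end{definition}

\begin{lemma}\label{L:Patch}
Let $f,g\in M$.
\begin{enumerate}[\upshape (1)]
\item $\bck{f>\gl g}\in\cB$ for every $\gl\in\gL$.
In particular, $\bck{f>0}\in\cB$.
\item If $E\in\cB$, then the function equal to~$f$ on~$E$ and to~$g$ outside~$E$
belongs to~$M$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a common refinement of the partitions for~$f$ and~$g$.
On each block, $\bck{f>\gl g}$ has the same trace as some generator of~$\cB$,
which gives~(1).
For~(2), split each block along~$E$.
\end{proof}

\begin{proposition}\label{P:D}
The set~$D$ is a sublattice of~$L$ containing both bounds.
It is completely normal, it has countably based differences, and it has
cardinality~$\aleph_2$.
\end{proposition}

\begin{proof}
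Clearly $[0],[\infty]\in D$.
Let $f,g\in M$ and put $E\eqdef\bck{f>2g}$.
Define $(h,h')$ as $(f,g)$ on~$E$ and as $(g,f)$ outside~$E$.
By Lemma~\ref{L:Patch}, $h,h'\in M$.
Since $g\leq f$ on~$E$ and $f\leq2g$ outside~$E$, we have
\[
h\leq f\vee g\leq2h\quad\text{and}\quad f\wedge g\leq h'\leq2(f\wedge g)\,.
\]
Thus $[f]\vee[g]=[h]$ and $[f]\wedge[g]=[h']$ belong to~$D$.

For $\gl\in\gL$, let $d_\gl(f,g)$ be equal to~$f$ on $\bck{f>\gl g}$ and to~$0$
elsewhere.
This function belongs to~$M$ by Lemma~\ref{L:Patch}, and
$f\leq(\gl g)\vee d_\gl(f,g)$.
Hence
\begin{equation}\label{Eq:diff}
[d_\gl(f,g)]\in[f]\ominus[g]\,.
\end{equation}
The sets $\bck{f>2g}$ and $\bck{g>2f}$ are disjoint, so
$d_2(f,g)\wedge d_2(g,f)=0$.
This proves complete normality.

Now let $w\in M$ with $[f]\leq[g]\vee[w]$.
As~$\gL$ is unbounded, $f\leq(\gl g)\vee(\gl w)$ for some $\gl\in\gL$.
Then $f\leq\gl w$ on $\bck{f>\gl g}$, that is, $d_\gl(f,g)\leq\gl w$.
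The countably many elements in~\eqref{Eq:diff} are therefore coinitial in
$[f]\ominus[g]$.

Finally, $\cB$ has at most~$\aleph_2$ elements, hence so do~$M$ and~$D$.
The~$[p_i]$ are pairwise distinct, because for $i\neq j$ there is $x\in\gO$ with
$x_i=1$ and $x_j=0$.
\end{proof}

\section{There is no Cevian operation on~$D$}\label{S:Main}

It remains to bring Lemmas~\ref{L:Kura} and~\ref{L:Odd} together.

\begin{theorem}\label{T:Main}
The bounded distributive lattice~$D$ is completely normal, has countably based
differences, has cardinality~$\aleph_2$, and is not Cevian.
\end{theorem}

\begin{proof}
In view of Proposition~\ref{P:D}, only the last assertion needs proof.
Suppose that~$\sd$ is a Cevian operation on~$D$.
For $i,j<\go_2$, choose $f_{ij}\in M$ with $[p_i]\sd[p_j]=[f_{ij}]$ and put
$U_{ij}\eqdef\bck{f_{ij}>0}$.
By Lemma~\ref{L:Patch}, $U_{ij}\in\cB$.

By~(Cev1), $p_i\leq c_{ij}(p_j\vee f_{ij})$ for some $c_{ij}\in\RR^{++}$, whence
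\begin{equation}\label{Eq:U1}
\bck{p_i>c_{ij}p_j}\subseteq U_{ij}\,.
\end{equation}
The assignment $[f]\mapsto\bck{f>0}$ is a well-defined, zero-preserving lattice
homomorphism from~$L$ to the powerset of~$\gO$.
So (Cev2) and~(Cev3) give, for all $i,j,k<\go_2$,
\begin{gather}
U_{ij}\cap U_{ji}=\es\,,\label{Eq:U2}\\
U_{ij}\cap U_{jk}\subseteq U_{ik}\subseteq U_{ij}\cup U_{jk}\,.\label{Eq:U3}
\end{gather}
The first containment in~\eqref{Eq:U3} holds because
$U_{ij}\subseteq U_{ik}\cup U_{kj}$ and $U_{jk}\cap U_{kj}=\es$.

For all $i<j<\go_2$, write~$U_{ij}$ as a Boolean combination of finitely many
generators $\bck{p>\gl q}$ of~$\cB$, and let $F(i,j)$ be the finite set of indices
of the coordinate functions that occur in this expression.
From now on, fix $i<j<k$ as in Lemma~\ref{L:Kura}, and put
\[
C\eqdef\setm{x\in\gO}{x_i,x_j,x_k>0\text{ and all other coordinates of }x
\text{ are }0}\,.
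\]

\begin{claim}
For each $(m,n)\in\set{(i,j),(j,k),(i,k)}$ there is an odd set~$V_{mn}$ such that
\[
x\in U_{mn}\ \Longleftrightarrow\ x_m/x_n\in V_{mn}\,,\qquad
\text{for all }x\in C\,.
\]
\end{claim}

\begin{proof}[Proof of Claim]
Since the odd sets form a Boolean algebra, it is enough to find such a set for
each generator $\bck{p>\gl q}$ in the expression of~$U_{mn}$.
The element of $\set{i,j,k}$ other than~$m$ and~$n$ is not in $F(m,n)$, so each
of~$p$ and~$q$ agrees on~$C$ with one of $0$, $\infty$, $p_m$, $p_n$.
For $x\in C$, the condition $p(x)>\gl q(x)$ is thus always true, always false,
equivalent to $x_m/x_n>\gl$, or equivalent to $x_m/x_n<\gl^{-1}$.
As $\gl,\gl^{-1}\in\gL$, each case gives an odd set.
\end{proof}

For $s,t\in\RR^{++}$, consider the point $x\in C$ with $(x_i,x_j,x_k)=(st,t,1)$.
By the Claim, it belongs to~$U_{ij}$ iff $s\in V_{ij}$, to~$U_{jk}$ iff
$t\in V_{jk}$, and to~$U_{ik}$ iff $st\in V_{ik}$.
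By~\eqref{Eq:U1}, $V_{ij}$ contains every $s>c_{ij}$.
If $s<c_{ji}^{-1}$, then $x\in U_{ji}$ by~\eqref{Eq:U1}, so $s\notin V_{ij}$
by~\eqref{Eq:U2}.
Hence~$V_{ij}$ is a nonempty proper subset of~$\RR^{++}$, and so is~$V_{jk}$ for
the same reason.
Finally, \eqref{Eq:U3} reads
\[
(s\in V_{ij}\text{ and }t\in V_{jk})\ \Longrightarrow\ st\in V_{ik}\
\Longrightarrow\ (s\in V_{ij}\text{ or }t\in V_{jk})\,,
\]
which contradicts Lemma~\ref{L:Odd}.
\end{proof}

\begin{corollary}\label{C:Main}
The lattice~$D$ is a homomorphic image neither of~$\Csc G$ for an \lgrp~$G$, nor
of~$\Idc G$ for a representable \lgrp~$G$.
\end{corollary}

\begin{proof}
Let~$\gf$ be a homomorphism from~$\Csc G$ (resp., $\Idc G$) onto~$D$, and
let~$\seq{u}$ be the convex $\ell$-subgroup (resp., $\ell$-ideal) generated
by~$u$.
Being surjective, $\gf$ preserves zero.
For $u,v,w\in G^+$ we have
\begin{equation}\label{Eq:lgrp}
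u\leq v+w\ \Rightarrow\ \seq{u}\subseteq\seq{v}\vee\seq{w}\,,\qquad
u\wedge v=0\ \Rightarrow\ \seq{u}\cap\seq{v}=\set{0}\,.
\end{equation}
The first implication follows from convexity.
The second was recalled in Subsection~\ref{Su:lgrp} for~$\Csc G$.
For~$\Idc G$ with~$G$ representable, each projection of~$G$ onto a totally ordered
factor kills~$u$ or~$v$, and so it kills $\seq{u}\cap\seq{v}$; this intersection
is therefore zero.

For each $a\in D$ choose $g_a\in G^+$ with $\gf(\seq{g_a})=a$, and put
$a\sd b\eqdef\gf(\seq{(g_a-g_b)^+})$.
The relations
\begin{gather*}
x\leq(x-y)^++y\,,\qquad(x-y)^+\wedge(y-x)^+=0\,,\\
(x-z)^+\leq(x-y)^++(y-z)^+
\end{gather*}
hold in every \lgrp.
By~\eqref{Eq:lgrp} they yield (Cev1), (Cev2), and~(Cev3), respectively, in
contradiction with Theorem~\ref{T:Main}.
\end{proof}

\begin{remark}\label{Rk:One}
The restriction on thresholds is essential.
Section~\ref{S:D} goes through unchanged with $\gL\cup\set{1}$ in place of~$\gL$,
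but the resulting lattice is Cevian.
Indeed, choose a representative $f_a\in M$ of each element~$a$ and put
$a\sd b\eqdef[d_1(f_a,f_b)]$.
Then (Cev1) and~(Cev2) are clear.
Moreover $d_1(f,h)\leq d_1(f,g)\vee d_1(g,h)$, because at a point where $f>h$,
either $f>g$ or $g\geq f>h$.
\end{remark}

\end{document}
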